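\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\res}[1]{\mathord{\downarrow}_{#1}}
\newcommand{\ind}[1]{\mathord{\uparrow}^{#1}}
\newcommand{\iso}{\cong}
\newcommand{\ds}{\mid}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\norm}[1]{\mathrm{N}_{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\title{Green Correspondence for Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

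For a finite group $G$, a $p$-subgroup $Q$ and a subgroup $L\geq\norm{G}(Q)$, the Green correspondence \cite{green64} matches the indecomposable modules for $G$ with vertex $Q$ with those for $L$. Green later recast it as an equivalence of quotient categories \cite{green72}. In that form it was extended to infinitely generated modules by Benson and Wheeler \cite{bw}, and to Mackey 2-functors by Balmer and Dell'Ambrogio \cite{bd}. In all of these results the subgroup has finite index.

MacQuarrie introduced vertices and sources for profinite groups in \cite{mac1}. In \cite[Theorem 1.1]{mac2} he proved the correspondence for a closed subgroup $L$ under three hypotheses: $G$ is virtually pro-$p$, the modules have a fixed finitely generated source, and the coefficient ring is a finite field. Block theory has since been developed for all profinite groups \cite{ffm,ms}, but we know of no later extension of the correspondence for modules. Here we show that the second and third hypotheses are unnecessary, that all three can be dropped when $Q$ is topologically finitely generated, and that the statement is false for general $G$ and $Q$.

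Let $\OO$ be a complete commutative noetherian local ring, with maximal ideal $\mm$ and residue field $k$ of characteristic $p$. Modules are pseudocompact. The \emph{pure-projective} modules (Definition \ref{pp}) are the duals of the pure-injective discrete modules, and every finitely generated module is among them. We prove:

\begin{theorem}\label{main}
Let $G$ be a profinite group, $Q$ a closed pro-$p$ subgroup and $L$ a closed subgroup containing $\norm{G}(Q)$. Consider any one of the following classes of modules.
\begin{enumerate}
\item All pure-projective modules, if $Q$ is topologically finitely generated.
\item All finitely generated modules, if $G$ is virtually pro-$p$.
\item The modules with source $S$, where $S$ is a finitely generated indecomposable $\OO\db{Q}$-module with vertex $Q$ on which $Q$ acts through a topologically finitely generated quotient.
\end{enumerate}
If $V$ is an indecomposable $\OO\db{L}$-module in the class with vertex $Q$, then $V\ind{G}$ has, up to isomorphism, exactly one indecomposable summand $g(V)$ with vertex $Q$. The map $g$ is a bijection from the isomorphism classes of indecomposable $\OO\db{L}$-modules in the class with vertex $Q$ to those of $\OO\db{G}$-modules. The modules $V$ and $g(V)$ have the same finitely generated sources.
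\end{theorem}

Part 2 contains the theorem of \cite{mac2}. By part 3, that theorem holds for \emph{every} profinite group when $Q$ is topologically finitely generated, and for every $G$ and $Q$ when $S$ is trivial or of finite length. With no hypothesis on $G$, $Q$ or the source, $g$ is still a partially defined injection on finitely generated modules (Proposition \ref{partial}). In part 1 we do not know whether $V$ must be finitely generated when $g(V)$ is.

Our second result shows that some hypothesis is needed, and that the hypothesis on sources in \cite{mac2} is a real restriction. Its second part answers in the negative the question raised in \cite[Section 5]{mac1}.

\begin{theorem}\label{examples}
Let $\OO=k$.
\begin{enumerate}
\item There are a soluble profinite group $G$, a self-normalizing Sylow $p$-subgroup $Q$, and a cyclic indecomposable $k\db{Q}$-module $S$ with vertex $Q$, such that no indecomposable summand of $S\ind{G}$ has vertex $Q$.
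\item If $k$ is finite, the Heisenberg group over $\mathbb{Z}_p$ has a cyclic indecomposable module with no finitely generated source.
\end{enumerate}
\end{theorem}

The proof in \cite{mac2} uses an open subgroup $H\geq L$ for which $V\ind{H}$ is indecomposable, and for general $G$ such a subgroup need not be available. We work with maps instead, as in \cite{green72}, and show that a map between induced modules is itself induced, up to an error coming from smaller subgroups. Sections \ref{secpp} and \ref{secind} contain the tools, Sections \ref{secQ} and \ref{secfg} prove Theorem \ref{main}, and Section \ref{secex} proves Theorem \ref{examples}.

We fix some notation. For a closed subgroup $H$, an \emph{$H$-module} is a pseudocompact left $\OO\db{H}$-module, and maps are continuous. We write $U\ds W$ if $U$ is isomorphic to a summand of $W$. The letters $N,M$ denote open normal subgroups of $G$. For an $H$-module $V$ we write $V_N$ for the coinvariants of $H\cap N$, regarded as an $HN/N$-module. We use the following standard facts \cite{brumer,gabriel,mac1}.
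\begin{itemize}
\item Inverse limits are exact. In particular, an inverse system of non-empty closed cosets in pseudocompact $\OO$-modules has non-empty limit (\emph{linear compactness}).
\item Induction is exact, faithful and left adjoint to restriction. We identify $V$ with $1\otimes V\subseteq V\ind{G}$.
\item If $H$ is the intersection of a filtered family of closed subgroups $H_i$, and $V$ is an inverse limit of $H_i$-modules $V_i$, then $V\ind{G}=\varprojlim V_i\ind{G}$. In particular induction commutes with inverse limits and products. Also $V=\bigcap_K V\ind{K}$, where $K$ runs through the open subgroups containing $H$.
\item We have $V=\varprojlim V_N$ and $(V\ind{G})_N\iso V_N\ind{G}_{HN}$. Projection to the identity coset therefore gives an $H$-map $V\ind{G}\to V_N$ extending $V\to V_N$.
\item Mackey's formula holds when one of the two subgroups is open \cite[2.2]{symonds}.
\end{itemize}
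Throughout, $G$, $Q$ and $L$ are as in Theorem \ref{main}, and $\X$ is the set of closed subgroups of the groups $Q\cap xQx^{-1}$ with $x\in G\setminus L$. A closed subgroup of a profinite group is never conjugate to a proper subgroup of itself, so the members of $\X$ are proper subgroups of $Q$.

\section{Pure-projective modules and their vertices}\label{secpp}

\begin{defn}\label{pp}
An epimorphism onto $U$ is \emph{pure} if it is an inverse limit of split epimorphisms $P_i\to U$. The module $U$ is \emph{pure-projective} if every pure epimorphism onto $U$ splits.
\end{defn}

\begin{lemma}\label{lift}
A module $U$ is pure-projective if and only if it has the following property: whenever $v:A\to B$ is an inverse limit of maps $v_i:A_i\to B_i$, and $\varphi:U\to B$ is a map whose components $U\to B_i$ lift along the $v_i$, the map $\varphi$ lifts along $v$.

Finitely generated modules are pure-projective. So are summands of pure-projective modules and modules induced from them.
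\end{lemma}

\begin{proof}
The property clearly implies pure-projectivity. Conversely, the maps $A_i\times_{B_i}U\to U$ are split epimorphisms, and a splitting of their limit $A\times_BU\to U$ is a lift of $\varphi$. The property passes to summands, and by adjunction to induced modules.

If $U$ has $n$ generators then $\Hom_G(U,P)$ is a closed $\OO$-submodule of $P^n$, and so is pseudocompact. The sections of the maps $P_i\to U$ form an inverse system of non-empty closed cosets, and an element of its limit splits $\varprojlim P_i\to U$.
\end{proof}

For finitely generated $U$ we always give $\Hom_G(U,P)$ this topology, which is that of pointwise convergence.

\begin{lemma}\label{KS}
A finitely generated $G$-module $W$ is a product of indecomposable modules, and there are finitely many factors if $G$ is virtually pro-$p$. If $U$ is finitely generated and indecomposable then $\End_G(U)$ is local with open radical, and $U\ds\prod W_j$ implies $U\ds W_j$ for some $j$.
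\end{lemma}

\begin{proof}
The ring $\End_G(W)$ is the inverse limit of the finite length algebras $\End_G(W/\mathfrak{a}W)$, where $\mathfrak{a}$ runs through the open ideals of $\OO\db{G}$. It is thus pseudocompact, so $1$ is a convergent sum of orthogonal idempotents $e_j$ whose corner rings are local with open radical \cite[IV.3]{gabriel}. Then $W=\prod e_jW$. If $N$ is pro-$p$, each factor contributes non-trivially to the finite length module $W_N/\mm W_N$. Finally, if $U\ds\prod W_j$ then $\id_U$ is a convergent sum of maps factoring through the individual $W_j$, and one of these lies outside the radical.
\end{proof}

The opposite of the category of $G$-modules is a locally finite Grothendieck category \cite[IV.3]{gabriel}, and Definition \ref{pp} is dual to the usual notion of purity there. Crawley-Boevey's embedding theorem \cite[3.3, 3.5]{cb} (see also \cite[12.1]{krause}) therefore gives a fully faithful contravariant additive functor $d$ from $G$-modules to a Grothendieck category, with two properties:
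\begin{itemize}
\item a map $\beta$ is a pure epimorphism if and only if $d\beta$ is a monomorphism;
\item $d$ restricts to a duality between the pure-projective modules and the injective objects.
\end{itemize}
We record three well-known consequences. For the last one compare \cite{ks}.

\begin{lemma}\label{CB}
\begin{enumerate}
\item Every module is the image of a pure epimorphism from a pure-projective module.
\item If $U$ is pure-projective, then idempotents lift modulo every ideal of $\End_G(U)$. This ring is local if $U$ is indecomposable.
\item Let $v:A\to U$ be a map with $U$ pure-projective. Then $U=U_0\oplus U_1$, where the inclusion of $U_1$ lifts along $v$, and any endomorphism of $U_0$ that lifts along $v$ (as a map to $U$) lies in the radical of $\End_G(U_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the existence of injective envelopes. The radical of the endomorphism ring of an injective object consists of the maps with essential kernel, the quotient by it is von Neumann regular, and idempotents lift modulo it \cite[XIV.1]{stenstrom}. In such a ring idempotents lift modulo every ideal \cite[Section 1]{nicholson}. This gives part 2.

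For part 3 let $K=\ker dv$. If $T$ is pure-projective then $dT$ is injective, so $\theta:T\to U$ lifts along $v$ exactly when $d\theta$ kills $K$. Decompose $U$ so that $dU_0$ is an injective envelope of $K$. The projection $dU\to dU_1$ kills $K$, and an endomorphism of $dU_0$ that kills $K$ has essential kernel.
\end{proof}

Let $\F$ be a finite family of closed subgroups of $G$, and put $\F N=\{XN\mid X\in\F\}$. A map $\varphi:U\to W$ is \emph{$\F$-projective} if it lifts along the counit
\[\bigoplus_{X\in\F}W\res{X}\ind{G}\to W.\]
Equivalently, $\varphi$ factors through a direct sum of modules induced from members of $\F$. A module is $\F$-projective if its identity is. If its endomorphism ring is local, it is then projective relative to a single member of $\F$. We use two observations about a closed subgroup $K$.
\begin{itemize}
\item[(a)] If $\F$ consists of open subgroups and $\varphi$ is $\F$-projective, then $\varphi\res{K}$ is projective relative to the finite family $\{K\cap xXx^{-1}\mid x\in G,\ X\in\F\}$. This is Mackey's formula.
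\item[(b)] If $\F$ consists of subgroups of $K$, the module $U$ is $K$-projective and $\varphi\res{K}$ is $\F$-projective, then $\varphi$ is $\F$-projective. Indeed $\varphi$ factors through $\varphi\res{K}\ind{G}$.
\end{itemize}
The next lemma adapts arguments given for finitely generated modules in \cite[Sections 3, 4]{mac1}.

\begin{lemma}\label{limits}
Let $U$ be a pure-projective $G$-module.
\begin{enumerate}
\item A map $U\to W$ is $\F$-projective provided that the composite $U\to W_N$ is $\F N$-projective for all sufficiently small $N$.
\item If $U$ is projective relative to each member of a filtered family of closed subgroups, it is projective relative to their intersection.
\item Let $U$ be indecomposable, let $K,X$ be closed subgroups and let $C$ be a closed subset of $G$. If $U$ is projective relative to $\{KN\cap xXNx^{-1}\mid x\in C\}$ for every $N$, then it is projective relative to $K\cap xXx^{-1}$ for some $x\in C$.
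\end{enumerate}
\end{lemma}

\begin{proof}
In parts 1 and 2 the counit in question is the inverse limit of the counits in the hypothesis, so Lemma \ref{lift} applies. In part 3, the set of $x\in C$ for which $U$ is $(KN\cap xXNx^{-1})$-projective is closed, is non-empty because $\End_G(U)$ is local, and decreases with $N$. Take $x$ in all of these sets and apply part 2.
\end{proof}

Let $U$ be indecomposable and pure-projective. By part 2 and Zorn's lemma $U$ has a \emph{vertex}, that is, a minimal closed subgroup $R$ relative to which it is projective. If $U$ is also $X$-projective, then (a), (b) and part 3 show that it is $(R\cap xXx^{-1})$-projective for some $x$, so that $R\leq xXx^{-1}$. In particular all vertices of $U$ are conjugate. A \emph{source} of $U$ is an indecomposable $R$-module $S$ with $U\ds S\ind{G}$.

\section{Two lemmas on induction}\label{secind}

Let $H$ be a closed subgroup containing $Q$. We call a map of $H$-modules \emph{negligible} if it is $\F$-projective for some finite family $\F$ of proper closed subgroups of $Q$. The negligible maps form an ideal, and induction preserves them. An indecomposable pure-projective module that is $Q$-projective has vertex $Q$ exactly when its identity is not negligible.

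\begin{lemma}\label{faithful}
Let $\varphi$ be a negligible map of $G$-modules. There is a finite family $\F'$ of proper closed subgroups of $Q$ with the following property: if $Q\leq H\leq G$, then every $H$-map that has $Q$-projective domain and factors through $\varphi\res{H}$ is $\F'$-projective.

In particular, if $\alpha:V\to V'$ is an $L$-map, $V$ is pure-projective and $Q$-projective, and $\alpha\ind{G}$ is negligible, then $\alpha$ is negligible.
\end{lemma}

\begin{proof}
Let $\varphi$ be $\F$-projective, with $\F$ as in the definition, and choose $M$ such that $XM\neq QM$ for all $X\in\F$. Put
\[\F'=\{Q\cap xXMx^{-1}\mid x\in G,\ X\in\F\}.\]
Its members are proper in $Q$ because $|XM/M|<|QM/M|$. By (a) the map $\varphi\res{Q}$ is $\F'$-projective, and the first claim follows from (b).

For the second claim take $\varphi=\alpha\ind{G}$. For every $N$ the composite $V\to V'\to V'_N$ equals $V\to V\ind{G}\to V'\ind{G}\to V'_N$, so it is $\F'$-projective. Now apply Lemma \ref{limits}(1) in $L$.
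\end{proof}

For an open subgroup $H\geq L$ put
\[\X(H,M)=\{QM\cap xQMx^{-1}\mid x\in G\setminus H\}.\]
We identify a $G$-map $V\ind{G}\to V'\ind{G}$ with its restriction to $V$, which is an arbitrary $L$-map $V\to V'\ind{G}$.

\begin{lemma}\label{split}
Let $V,V'$ be $Q$-projective $L$-modules, let $\varphi:V\ind{G}\to V'\ind{G}$ be a $G$-map, and let $H\geq L$ be open. Write
\[V'\ind{G}\res{H}=V'\ind{H}\oplus Y,\qquad Y=\bigoplus_{xH\neq H}x\otimes V'\ind{H},\]
and correspondingly $\varphi=\varphi_H+\psi_H$, with $\varphi_H(V)\subseteq V'\ind{H}$ and $\psi_H(V)\subseteq Y$. Then the $G$-map $\psi_H$ is $\X(H,M)$-projective for every $M$.
\end{lemma}

\begin{proof}
Shrinking $M$ strengthens the claim, so assume $M\leq H$. We have $V'\ind{H}\ds Z\ind{H}$ for some $QM$-module $Z$. Hence $Y$ is a summand of the $H$-module $\bigoplus x\otimes Z$, where $xQM$ runs through the cosets outside $H$. It follows that $Y\res{QM}$ is $\X(H,M)$-projective. Since $V\ind{H}$ is $QM$-projective, (b) shows that the $H$-map $V\ind{H}\to Y$ given by $\psi_H$ is $\X(H,M)$-projective. The $G$-map $\psi_H$ factors through the map induced from this one.
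\end{proof}

\section{The case where $Q$ is finitely generated}\label{secQ}

In this section $Q$ is topologically finitely generated. The set $\M$ of its maximal open subgroups is then finite, and a map is negligible if and only if it is $\M$-projective. For $H=L$ or $G$, let $\CC(H)$ be the category of pure-projective, $Q$-projective $H$-modules, with maps taken modulo negligible maps.

\begin{prop}\label{equiv}
Induction is an equivalence $\CC(L)\to\CC(G)$.
\end{prop}

\begin{proof}
The functor is defined by Lemma \ref{lift} and faithful by Lemma \ref{faithful}.

To see that it is full, take $\varphi:V\ind{G}\to V'\ind{G}$ and an open subgroup $H\geq L$. The closed subgroups $\norm{G}(QM)$ decrease to $\norm{G}(Q)$, so they lie in $H$ for all small $M$. For such $M$, each member of $\X(H,M)$ is a proper subgroup of $QM$ containing $M$, and so lies in a member of $\M M$. By Lemmas \ref{split} and \ref{limits}(1), $\psi_H$ is $\M$-projective.

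Let $\varepsilon:A\to V'\ind{G}$ be the counit for $\M$. We have shown that $\varphi|_V$ lifts along the $L$-map
\[(\text{inclusion},\varepsilon):V'\ind{H}\oplus A\to V'\ind{G}\]
for every $H$. The inverse limit of these maps is $V'\oplus A\to V'\ind{G}$. By Lemma \ref{lift}, $\varphi|_V=\alpha+\varepsilon\gamma$ for some $L$-maps $\alpha:V\to V'$ and $\gamma:V\to A$. Thus $\varphi-\alpha\ind{G}$ factors through $\varepsilon$ and is negligible.

Finally let $U$ be an object of $\CC(G)$, and choose a pure epimorphism $T\to U\res{Q}$ with $T$ pure-projective. The induced map $T\ind{G}\to U\res{Q}\ind{G}$ is again pure, so a section of $U\res{Q}\ind{G}\to U$ lifts along it. Hence $U\ds W\ind{G}$, where $W=T\ind{L}$. Since the functor is fully faithful, the projection onto $U$ comes from an idempotent endomorphism of $W$ in $\CC(L)$. By Lemma \ref{CB}(2) this lifts to an idempotent $e\in\End_L(W)$, and then $(eW)\ind{G}\iso U$ in $\CC(G)$.
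\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $H$ be $L$ or $G$. An indecomposable pure-projective $H$-module with vertex $Q$ has local endomorphism ring in $\CC(H)$, and its negligible endomorphisms lie in the radical. So if it is a retract of $W$ in $\CC(H)$, it is a summand of $W$. In particular two such modules that are isomorphic in $\CC(H)$ are isomorphic.

Conversely, suppose that $W$ has local endomorphism ring in $\CC(H)$. Lemma \ref{CB}(3), applied to the counit for $\M$, gives $W=W_0\oplus W_1$, where $W_1$ is $\M$-projective and the negligible endomorphisms of $W_0$ lie in the radical. Then $\End_H(W_0)$ is local, and $W_0$ is indecomposable with vertex $Q$.

The isomorphism classes in the theorem are therefore those of the objects of $\CC(H)$ with local endomorphism ring, and Proposition \ref{equiv} gives a bijection $g$ between them. Moreover $V\ind{G}\iso g(V)\oplus Z$ with $Z$ an $\M$-projective module. An indecomposable summand with vertex $Q$ has local endomorphism ring and is not a summand of $Z$, so it is isomorphic to $g(V)$. If $S$ is a finitely generated $Q$-module, then $V$ is a retract of $S\ind{L}$ in $\CC(L)$ if and only if $g(V)$ is a retract of $S\ind{G}$ in $\CC(G)$. This gives the claim about sources.
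\end{proof}

\section{The case where the modules are finitely generated}\label{secfg}

Now $Q$ is arbitrary, and the error terms $\psi_H$ must be controlled by a topological closure. Let $U,W$ be finitely generated $G$-modules. For $H\geq L$ open, let $I_H(U,W)$ be the set of maps that are $\X(H,M)$-projective for every $M$. These submodules grow as $H$ shrinks. Let $I(U,W)$ be the closure of their union in $\Hom_G(U,W)$. Composition with a fixed map is continuous, so $I$ is an ideal. We write $\equiv$ for congruence modulo $I$.

\begin{lemma}\label{inI}
If $U$ is finitely generated and indecomposable and $\id_U\equiv0$, then $U$ has a vertex in $\X$.
\end{lemma}

\begin{proof}
The radical of $\End_G(U)$ is closed, so some $I_H(U,U)$ is not contained in it. This ideal then contains $\id_U$. Apply Lemma \ref{limits}(3) with $K=X=Q$ and $C=G\setminus H$.
\end{proof}

\begin{lemma}\label{full}
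Let $V,V'$ be finitely generated $Q$-projective $L$-modules. For every $G$-map $\varphi:V\ind{G}\to V'\ind{G}$ there is an $L$-map $\alpha:V\to V'$ with $\varphi\equiv\alpha\ind{G}$. If $\varphi$ is negligible, $\alpha$ can be chosen negligible.
\end{lemma}

\begin{proof}
We work in the pseudocompact $\OO$-module $\Hom_L(V,V'\ind{G})$. By Lemma \ref{split}, the closed coset $\varphi+I$ meets the closed submodule $\Hom_L(V,V'\ind{H})$ for every open $H\geq L$, since both contain $\varphi_H$. By linear compactness it meets the intersection of these submodules, which is $\Hom_L(V,V')$.

Suppose that $\varphi$ is negligible, and take $\F'$ from Lemma \ref{faithful}. Let $P$ be the set of $\F'$-projective $L$-maps $V\to V'\ind{G}$. It is a closed submodule, being the image of the continuous map given by composition with the counit. Each $\varphi_H$ lies in $P$ by Lemma \ref{faithful}, so the argument above, applied to $(\varphi+I)\cap P$, gives an $\alpha$ in $P$. Composing with $V'\ind{G}\to V'_N$ shows that $V\to V'\to V'_N$ is $\F'$-projective for all $N$. By Lemma \ref{limits}(1), $\alpha$ is $\F'$-projective.
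\end{proof}

\begin{prop}\label{partial}
Let $V$ be a finitely generated indecomposable $L$-module with vertex $Q$, and write $V\ind{G}=\prod U_j$ with each $U_j$ indecomposable.
\begin{enumerate}
\item At most one $U_j$ has vertex $Q$, and all the others have a vertex in $\X$. We denote the factor with vertex $Q$, if there is one, by $g(V)$.
\item If $g(V)$ and $g(V')$ exist and are isomorphic, then $V\iso V'$.
\item Let $W$ be a finitely generated $Q$-projective $L$-module. Each indecomposable summand of $W\ind{G}$ with vertex $Q$ is isomorphic to $g(V')$ for some indecomposable $V'\ds W$ with vertex $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{full}, the ring $E=\End_G(V\ind{G})/I$ is a quotient of the local ring $\End_L(V)$, so it is local or zero. Hence at most one of the projections $e_j$ onto the $U_j$ lies outside $I$. If $e_j\equiv0$ then $U_j$ has a vertex in $\X$, by Lemma \ref{inI}. If $e_j\not\equiv0$ then $E\neq0$ and $e_j\equiv1$. Were $e_j$ negligible, Lemma \ref{full} would give a negligible $\alpha\in\End_L(V)$ with $\alpha\ind{G}\equiv 1$. Then $\alpha$ would lie in the radical, and the unit $1-\alpha$ would have image zero in $E$. So $U_j$ has vertex $Q$, which proves part 1.

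In part 2, the modules $V\ind{G}$ and $V'\ind{G}$ are isomorphic and non-zero modulo $I$. By Lemma \ref{full} there are $\alpha:V\to V'$ and $\beta:V'\to V$ with $(\beta\alpha)\ind{G}\equiv1$. Then $\beta\alpha$ is a unit, and $V\iso V'$.

In part 3, write $W=\prod V_j$ with each $V_j$ indecomposable. By Lemma \ref{KS} the given module is a summand of some $V_j\ind{G}$, and this forces $V_j$ to have vertex $Q$.
\end{proof}

It remains to decide when $g(V)$ exists and when $g$ is onto. We treat existence first.

\begin{lemma}\label{exists}
Let $S$ be as in Theorem \ref{main}(3). If $V$ is an indecomposable summand of $S\ind{L}$ with vertex $Q$, then $g(V)$ exists.
\end{lemma}

\begin{proof}
For a module $W$ write $\overline W=W_N/\mm^nW_N$, where the pair $(N,n)$ is to be chosen. We claim that for all small $N$ and large $n$, the $Q$-module $\overline S$ is indecomposable and the projection $\pi:S\to\overline S$ is not negligible.

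Let $T$ be the largest semisimple quotient of $S$. It has finite dimension over $k$. The images of the rings $\End_Q(\overline S)$ in $\End_k(T)$ decrease, and so are eventually constant. By exactness of inverse limits they eventually equal the image of $\End_Q(S)$, which is local. An idempotent of $\End_Q(\overline S)$ then acts on $T$ as $0$ or $1$, and so is $0$ or $1$.

Let $K$ be the kernel of the action of $Q$ on $S$, and let $\F$ be the finite set of maximal open subgroups of $Q$ containing $K$. Suppose that $X$ is a maximal open subgroup not containing $K$. An $X$-projective map $S\to\overline S$ is the trace $\sum_{y\in Q/X}y\gamma y^{-1}$ of an $X$-map $\gamma$. We may take the representatives $y$ in $K$, so $\gamma$ is a $Q$-map and the trace is $p\gamma$. Thus a negligible map $S\to\overline S$ is the sum of an $\F$-projective map and a multiple of $p$. If $\pi$ were negligible for every $(N,n)$, Lemma \ref{lift} would give $\id_S=\theta+p\gamma$ with $\theta$ an $\F$-projective map. This is impossible, since neither term is a unit. So $\pi$ is not negligible for some pair, and hence for all finer pairs. The claim follows.

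Suppose now that $L=\norm{G}(Q)$. Write $V=e(S\ind{L})$ with $e$ idempotent, and choose $(N,n)$ as in the claim and such that $\overline V\neq0$. As a $Q$-module, $\overline{S\ind{L}}$ is a finite direct sum of indecomposable modules $x\otimes\overline S$ with $x\in L$. The non-zero idempotent $\overline e$ is not in the radical of its endomorphism ring, so one of its components $x\otimes\overline S\to y\otimes\overline S$ is an isomorphism. Since $\overline e$ is an $L$-map, we may take $x=1$. The $Q$-map
\[S\xrightarrow{\ e\ }V\to V\ind{G}\xrightarrow{\ \varphi\ }\overline{V\ind{G}}\to\overline V\to y\otimes\overline S,\]
in which $\varphi$ is the projection, is then $\pi$ followed by an isomorphism, so it is not negligible. By Lemma \ref{faithful} with $H=Q$, neither is $\varphi$. But $\varphi$ has target of finite length, so it factors through finitely many of the indecomposable factors of $V\ind{G}$. One of these must have vertex $Q$.

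For general $L$, put $L_0=\norm{G}(Q)$ and apply Proposition \ref{partial} to $L_0\leq L$. This gives an indecomposable $V_0\ds S\ind{L_0}$ with vertex $Q$ such that $V_0\ind{L}\iso V\times\prod Z_j$, where each $Z_j$ is projective relative to a proper subgroup of $Q$. We have just seen that $V_0\ind{G}\iso V\ind{G}\times\prod Z_j\ind{G}$ has an indecomposable summand with vertex $Q$. By Lemma \ref{KS} it is a summand of $V\ind{G}$.
\end{proof}

To prove surjectivity in Theorem \ref{main}(2) we cannot start from a finitely generated source. We descend to $L$ directly.

\begin{lemma}\label{descent}
Suppose that $G$ is pro-$p$, and let $U$ be a finitely generated indecomposable $G$-module with vertex $Q$. Then $U\iso V\ind{G}$ for some finitely generated $Q$-projective $L$-module $V$.
\end{lemma}

\begin{proof}
Assume first that $L$ has index $p$, so that it is normal. Since $U$ is $L$-projective, $U\ds V\ind{G}$ for some indecomposable summand $V$ of the finitely generated module $U\res{L}$. By Mackey's formula $V$ is projective relative to a $G$-conjugate of $Q$. Replacing $V$ by a conjugate, we may assume that it is $Q$-projective, and then it has vertex $Q$. The restriction to $L$ of any indecomposable summand $Y$ of $V\ind{G}$ has a conjugate of $V$ as a summand. By Mackey's formula again, $Y$ is not projective relative to a proper subgroup of $Q$. Proposition \ref{partial}(1) now shows that $V\ind{G}$ is indecomposable, so it is isomorphic to $U$.

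In general, consider the pairs $(H,W)$ in which $H\geq L$ is closed, $W$ is a closed $Q$-projective $H$-submodule of $U$, and the natural map $W\ind{G}\to U$ is an isomorphism. One such pair is $(G,U)$. The last condition alone implies that $W$ is indecomposable, and that it is finitely generated, because $H$ is pro-$p$ and the $H$-coinvariants of $W/\mm W$ are the $G$-coinvariants of $U/\mm U$.

Let $(H_i,W_i)$ be a chain of pairs, ordered by inclusion, and put $H=\bigcap H_i$ and $W=\bigcap W_i$. Then $W\ind{G}=\varprojlim W_i\ind{G}\iso U$. Each map $W\ind{H_i}\to W_i$ becomes an isomorphism on induction to $G$, and so is an isomorphism. Given $N$, choose $i$ with $H_i\leq HN$. Then $W\ind{HN}\iso W_i\ind{HN}$ is $Q$-projective. Taking $N$-coinvariants shows that $W_N$ is projective relative to $Q(H\cap N)$ as an $H$-module. By Lemma \ref{limits}(1), $W$ is $Q$-projective, so $(H,W)$ is one of our pairs.

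By Zorn's lemma there is a minimal pair $(H,W)$, and $W$ has vertex $Q$ because $U$ does. If $H\neq L$, then $L$ lies in an open subgroup of index $p$ in $H$, and the first paragraph produces a smaller pair. So $H=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Uniqueness of $g(V)$ and injectivity of $g$ follow from Lemma \ref{KS} and Proposition \ref{partial}. Let $S$ be a finitely generated $Q$-module. If $V\ds S\ind{L}$ then clearly $g(V)\ds S\ind{G}$, and the converse follows from Proposition \ref{partial}(2) and (3). This proves the claim about sources. In case 3 of the theorem, $g$ is everywhere defined by Lemma \ref{exists} and surjective by Proposition \ref{partial}(3).

Now let $G$ be virtually pro-$p$. Then $V\ind{G}$ has finitely many indecomposable factors. If none had vertex $Q$, its identity would be negligible, and by Lemma \ref{faithful} so would that of $V$. Thus $g(V)$ exists.

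Let $U$ be a finitely generated indecomposable $G$-module with vertex $Q$, and let $P\geq Q$ be a Sylow $p$-subgroup of $G$. It is open, so $U\ds U'\ind{G}$ for some finitely generated indecomposable $U'\ds U\res{P}$. A vertex of $U'$ contains a conjugate of $Q$, and by Mackey's formula it is contained in one. After conjugating $P$ and $U'$, we may therefore assume that $U'$ has vertex $Q$. By Lemma \ref{descent}, $U'\iso W\ind{P}$ for a finitely generated $Q$-projective $\norm{P}(Q)$-module $W$. Then $U\ds (W\ind{L})\ind{G}$, and $U$ lies in the image of $g$ by Proposition \ref{partial}(3).
\end{proof}

\section{Two examples}\label{secex}

From now on $\OO=k$. In the first example, the Green correspondent in each factor of an infinite product has zero coinvariants, and as a result it disappears in the limit.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $D=\mathbb{F}_p^{\,p}$. If $p=2$, let $B=\mathrm{GL}(D)$. If $p$ is odd, let $B$ be generated by the cyclic permutation of the coordinates and the diagonal matrices of determinant $1$ with entries $\pm1$. In both cases $B$ is soluble and has a self-normalizing Sylow $p$-subgroup $C$ of order $p$. The module $D$ is free of rank one over $\mathbb{F}_pC$, and its $B$-coinvariants vanish.

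Let $G_0=D^*\rtimes B$ be the group of transformations
\[(\lambda,u)\mapsto(\lambda+\xi(u),bu)\qquad(\xi\in D^*,\ b\in B)\]
of $\mathbb{F}_p\oplus D$. (For $p=2$ this is the symmetric group of degree $4$.) Its Sylow subgroup $Q_0=D^*\rtimes C$ is self-normalizing. Put $U_0=k\otimes(\mathbb{F}_p\oplus D)$ and $S_0=U_0\res{Q_0}$. The $D^*$-coinvariants of $U_0$ are $k\otimes D$. Hence the $G_0$-coinvariants of $U_0$ vanish, while its $Q_0$-coinvariants are given by a surjection $\epsilon:S_0\to k$. In particular $S_0$ is cyclic and indecomposable. The dimension $p+1$ is prime to $p$, so $S_0$ and $U_0$ have vertex $Q_0$. By the classical correspondence,
\[S_0\ind{G_0}\iso U_0\oplus Y,\]
where $Y$ is projective relative to the proper subgroups of $Q_0$.

Let $G=\prod_{i\geq1}G_0$ and $Q=\prod_{i\geq1}Q_0$, so that $\norm{G}(Q)=Q$. Let $S=\varprojlim S_0^{\otimes n}$, with transition maps $\id\otimes\epsilon$. This is a cyclic module over the local ring $k\db{Q}$, so it is indecomposable. Its coinvariants under the factors with $i>n$ are $S_0^{\otimes n}$. This module has dimension prime to $p$, so it is not projective relative to a proper subgroup of $Q_0^n$. A proper closed subgroup of $Q$ has proper image in some $Q_0^n$, so $S$ has vertex $Q$.

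Let $U$ be an indecomposable summand of $S\ind{G}$. Choose $N$ with $U_N\neq0$, and $m$ such that $N$ contains the $m$th factor of $G$. Separating off that factor, write $G=G_0\times G'$, $Q=Q_0\times Q'$ and $S=S_0\otimes S'$. Then
\[S\ind{G}\iso(U_0\otimes S'\ind{G'})\oplus(Y\otimes S'\ind{G'}).\]
The first summand has zero $N$-coinvariants, so $U$ is a summand of the second. Thus $U$ is projective relative to $X\times Q'$ for some proper subgroup $X$ of $Q_0$, and does not have vertex $Q$.
\end{proof}

Before the second example we note that sources always exist, a point also left open in \cite[Section 5]{mac1}.

\begin{prop}
Every indecomposable pure-projective $G$-module $U$ has a source.
\end{prop}

\begin{proof}
Let $R$ be a vertex, and consider the closed $R$-submodules $S$ of $U$ for which $S\ind{G}\to U$ is a split epimorphism. These include $U$, and by Lemma \ref{lift} they are closed under intersections of chains. A minimal one is indecomposable because $\End_G(U)$ is local.
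\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Let $G=\mathbb{Z}_p^2\rtimes\mathbb{Z}_p$ have topological generators $a,b,c$, with $c$ central and $aba^{-1}=bc$. Let $Q$ and $A$ be the closed subgroups generated by $b,c$ and by $a,c$ respectively. Let $N_n$ be the kernel of reduction modulo $p^n$.

Let $q=|k|$, let $k_n$ be the extension of $k$ of degree $p^n$, and let $\sigma$ act on $\bar k\db{t}$ by raising coefficients to the power $q$. As in Lang's theorem, we can solve
\[\sigma(f)=(1+t)f,\qquad f=\sum f_it^i\in\bar k\db{t},\quad f_0=1,\]
since this amounts to the equations $f_i^q-f_i=f_{i-1}$. Then $\sigma^{p^n}(f)=(1+t^{p^n})f$, so modulo $t^{p^n}$ the series $f$ has coefficients in $k_n$.

On $U_n=k_n[t]/(t^{p^n})$ let $a$ act as $\sigma$, and let $b$ and $c$ act as multiplication by $f$ and $1+t$. These operators satisfy the relations of $G$ and have order dividing $p^n$, so $U_n$ is a $k[G/N_n]$-module. Reducing modulo $t^{p^n}$ and applying the trace $k_{n+1}\to k_n$ to the coefficients gives a surjective $G$-map $U_{n+1}\to U_n$. Put $U=\varprojlim U_n$.

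By the normal basis theorem $U_n$ is free of rank one over $k[A/(A\cap N_n)]$. Hence $U$ is free of rank one over the local ring $k\db{A}$. It follows that $U$ is cyclic and indecomposable, and that $U_{N_n}=U_n$. If $\lambda\in k_n$ has trace $1$ over $k$, then multiplication by $\lambda$ is a $QN_n$-endomorphism of $U_n$ whose trace to $G$ is the identity. By Lemma \ref{limits}(1), $U$ is $Q$-projective.

Next we show that $U_n\res{Q}$ is indecomposable. The module $k_n\otimes_kU_n\res{Q}$ is a direct sum of $p^n$ copies of $k_n[t]/(t^{p^n})$. On the $i$th copy, $c$ acts as $1+t$ and $b$ acts as $\sigma^i(f)=(1+t)^if$. These modules are indecomposable, have distinct annihilators, and are permuted transitively by the Galois group of $k_n/k$. By the Krull--Schmidt theorem, the scalar extension of a non-zero summand of $U_n\res{Q}$ contains all of them, so the summand is the whole module. We note also that the $Q$-coinvariants of $U_n$ are $U_n/tU_n=k_n$, of dimension $p^n$.

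Suppose that $U$ has a finitely generated source. Since $Q$ is normal it contains every vertex of $U$, so $U\ds T\ind{G}$ for a finitely generated $Q$-module $T$. Taking $N_n$-coinvariants and restricting to $Q$, we find that $U_n\res{Q}$ is a summand of a direct sum of conjugates of $T_{N_n}$, and hence of a single conjugate. The $Q$-coinvariants of $T$ therefore have dimension at least $p^n$ for every $n$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} P. Balmer and I. Dell'Ambrogio. Green equivalences in equivariant mathematics. \emph{Math. Ann.}, 379, 2021. arXiv:2001.10646.

\bibitem{bw} D.J. Benson and W.W. Wheeler. The Green correspondence for infinitely generated modules. \emph{J. London Math. Soc. (2)}, 63:69--82, 2001.

\bibitem{brumer} A. Brumer. Pseudocompact algebras, profinite groups and class formations. \emph{J. Algebra}, 4:442--470, 1966.

\bibitem{cb} W. Crawley-Boevey. Locally finitely presented additive categories. \emph{Comm. Algebra}, 22:1641--1674, 1994.

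\bibitem{ffm} R.J. Franquiz Flores and J.W. MacQuarrie. Block theory and Brauer's first main theorem for profinite groups. \emph{Adv. Math.}, 397:108121, 2022.

\bibitem{gabriel} P. Gabriel. Des cat\'egories ab\'eliennes. \emph{Bull. Soc. Math. France}, 90:323--448, 1962.

\bibitem{green64} J.A. Green. A transfer theorem for modular representations. \emph{J. Algebra}, 1:73--84, 1964.

\bibitem{green72} J.A. Green. Relative module categories for finite groups. \emph{J. Pure Appl. Algebra}, 2:371--393, 1972.

\bibitem{krause} H. Krause. \emph{Homological Theory of Representations}. Cambridge University Press, 2022.

\bibitem{ks} H. Krause and M. Saor\'{\i}n. On minimal approximations of modules. \emph{Contemp. Math.}, 229:227--236, 1998.

\bibitem{mac1} J.W. MacQuarrie. Modular representations of profinite groups. arXiv:1011.2899, 2010.

\bibitem{mac2} J.W. MacQuarrie. Green correspondence for virtually pro-$p$ groups. arXiv:1011.3800, 2010.

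\bibitem{ms} J.W. MacQuarrie and P. Symonds. Blocks of profinite group algebras and the extended Brauer correspondence. arXiv:2611.29667, 2026.

\bibitem{nicholson} W.K. Nicholson. Lifting idempotents and exchange rings. \emph{Trans. Amer. Math. Soc.}, 229:269--278, 1977.

\bibitem{stenstrom} B. Stenstr\"om. \emph{Rings of Quotients}. Springer, 1975.

\bibitem{symonds} P. Symonds. Double coset formulas for profinite groups. \emph{Comm. Algebra}, 36:1059--1066, 2008.

\end{thebibliography}

\end{document}
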